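\documentclass[12pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{bm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\title[Good basic invariants and the inverse of the orbit map]
{Good basic invariants and the inverse of the orbit map:
a short proof of a theorem of Konishi and Minabe}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
In \cite{KM} Konishi and Minabe proved that Satake's good basic invariants
of a duality group are flat coordinates of the natural Saito structure,
and that their Taylor coefficients at a regular vector give its potential
vector field.
We obtain both statements by inserting the first two terms of the local inverse
of the orbit map into one linear differential equation.
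The proof uses only classical invariant theory and does not presuppose
the existence of the Saito structure.
We also deduce the formula for the potential function of
an irreducible finite Coxeter group.
\end{abstract}
\maketitle

%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%
Flat coordinates on the orbit space of an irreducible finite Coxeter group
go back to K.\,Saito \cite{Saito} and Saito--Yano--Sekiguchi \cite{SYS}.
Dubrovin \cite{Dubrovin1996} made them part of a Frobenius structure.
For the larger class of duality groups the metric is lost in general,
but a flat connection and a multiplication remain
\cite{KatoManoSekiguchi} \cite{ArsieLorenzoni} \cite{KMS2018}.
They form what is called in \cite{KMS2018} the natural Saito structure.

Satake \cite{Satake} discovered that, for Coxeter groups, these objects can be
read off at a single point, namely a regular eigenvector $q$ of a Coxeter element.
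He singled out the {\it good basic invariants} by the vanishing of
some Taylor coefficients at $q$, proved that they are flat, and recovered the
multiplication from further coefficients.
His argument uses the invariant metric.
The main theorem of Konishi and Minabe
\cite[Theorems 7.3, 7.5, Corollary 7.7]{KM}
establishes the flatness for every duality group and expresses the
multiplication and its potential vector field by Taylor coefficients.
See \cite{KM2025} for an application.

The proof in \cite{KM} is the only one we know for duality groups.
It starts from the polynomiality results of \cite{KMS2018}.
It then follows the vanishing of higher derivatives at $q$ through
monomials in the invariants, through products and inverses of matrices,
and through the connection matrices, treating the flatness and the
multiplication separately.

In this article we give a shorter proof. We regard the linear coordinates $z$
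as functions of the good basic invariants $x$.
With a suitable grading, the expansion of $x$ at $q$ is
the identity plus a polynomial map $P$ plus higher terms.
So the expansion of $z$ is the identity minus $P$ plus higher terms.
On the other hand, Solomon's theorem on invariant $1$-forms shows that
the matrix $\tilde J=\partial z/\partial x$ satisfies an equation
$$
\frac{\partial \tilde J}{\partial x^{\alpha}}
=\frac{\partial}{\partial x^{1}}\big(\tilde J\,T_{\alpha}\big)
$$
in which $T_\alpha$ is polynomial in $x$.
The lowest term of this equation says that $T_\alpha$ is independent of $x^1$,
which yields the flatness. The next term expresses $T_\alpha$ by
the second derivatives of $P$, which yields the multiplication.
The vanishing lemmas of \cite[\S 4, \S 6, \S 7]{KM} are not needed,
and \cite{KMS2018} serves only to define the objects being computed.

Several ingredients come from earlier work.
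The grading, and its use for the existence and the uniqueness of good basic
invariants, are due to Satake \cite[\S 3]{Satake}.
Integrating the coordinate vector fields with respect to $x^1$, as we do in
Lemma \ref{lem:equation}, is the first step of Saito's Hodge filtration
\cite{Saito} \cite{Yoshinaga}. For duality groups this step was derived from the
flat structure in \cite[Proposition 3.15]{HMRS}, whereas we prove it directly.
Our proof uses the familiar device of a determinant of degree zero
(cf.\ \cite{Saito} \cite{ARSY}).
The expansion of $z$ is a counterpart of Dubrovin's expansion of
periods at infinity \cite[\S 4]{Dubrovin2004}.

The article is arranged as follows.
\S \ref{sec:preliminary} fixes the notation and states the classical facts we use.
\S \ref{sec:good} treats the existence and the uniqueness of good basic invariants
(Theorem \ref{thm:existence}).
The main theorem (Theorem \ref{thm:main}) is proved in \S \ref{sec:duality}.
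In \S \ref{sec:coxeter} we derive the potential function for Coxeter groups
(Theorem \ref{thm:potential}), and \S \ref{sec:example} contains an example.

%%%%%%%%%%%%%
\section{Preliminary}
\label{sec:preliminary}
%%%%%%%%%%%%%
\subsection{Notations}
Throughout, $G\neq\{1\}$ is a finite complex reflection group on $V=\mathbb{C}^n$.
Its degrees are $d_1\geq\cdots\geq d_n$, and we put $h=d_1$.
Basic invariants $x=(x^1,\ldots,x^n)$ are numbered so that $\deg x^\alpha=d_\alpha$,
and $\mathbb{C}[x']$ stands for $\mathbb{C}[x^2,\ldots,x^n]$.
For $a\in\mathbb{Z}_{\geq0}^n$ we use the usual multi-index symbols
$|a|$, $a!$, $x^a$, $\partial^a/\partial z^a$, and we put
$a\cdot d=\sum_\alpha a_\alpha d_\alpha$.
The $\alpha$-th unit multi-index is $\bm{e}_\alpha$.

In a matrix $X=(X^\gamma_\beta)$ the upper index labels the rows.
Given linear coordinates $z$ of $V$, we write
$$
J=\Big(\frac{\partial x^\gamma}{\partial z^\beta}\Big)~,\qquad
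\tilde J=J^{-1}=\Big(\frac{\partial z^\gamma}{\partial x^\beta}\Big)~,\qquad
\partial_\alpha=\frac{\partial}{\partial x^\alpha}~.
$$
The Euler operator is
$\sum_\alpha z^\alpha\,\partial/\partial z^\alpha
=\sum_\alpha d_\alpha x^\alpha\partial_\alpha$.

\subsection{Invariant forms and vector fields}
A vector is {\it regular} if no reflection of $G$ fixes it.
By an {\it invariant vector field of degree $k$} we mean a $G$-equivariant
polynomial map $V\to V$ which is homogeneous of degree $k$.
We write it as a column, using the coordinates $z$.
The following facts are classical.
\begin{enumerate}
\item[(F1)] $J$ is invertible at every regular vector
\cite[Theorem 9.8]{LehrerTaylor}.
\item[(F2)] Every $G$-invariant polynomial $1$-form on $V$ is of the form
$\sum_\alpha f_\alpha\,dx^\alpha$ with $f_\alpha\in\mathbb{C}[x]$ \cite{Solomon}.
\item[(F3)] The $\mathbb{C}[x]$-module of equivariant polynomial maps $V\to V$
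has a basis $\xi_1,\ldots,\xi_n$ with $\deg\xi_\beta=d_\beta^*+1$.
This defines the codegrees $d_1^*\leq\cdots\leq d_n^*$.
The $\xi_\beta$ are linearly independent at every regular vector
\cite{OrlikSolomon} \cite[Ch.\,6]{OrlikTerao}.
\end{enumerate}

\subsection{Weights}
\label{sec:weights}
In a power series in $n$ variables, we give the $\alpha$-th variable
the {\it weight} $d_\alpha$.
For $k\in\mathbb{Z}$, a series {\it has weight $k$} if all its monomials
have weight $k$, and $O(k)$ denotes a series all of whose monomials
have weight at least $k$.
A matrix has weight $k$ (resp.\ is $O(k)$) if each $(\gamma,\beta)$-entry
has weight $k+d_\gamma-d_\beta$ (resp.\ is $O(k+d_\gamma-d_\beta)$).
Thus constant diagonal matrices have weight $0$.
For series and for matrices alike, weights add under multiplication,
and the derivative by the $\alpha$-th variable lowers the weight by $d_\alpha$.

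%%%%%%%%%%%%%
\section{Good basic invariants}
\label{sec:good}
%%%%%%%%%%%%%
The results of this section are known \cite{Satake} \cite[\S 4]{KM},
and the arguments are essentially Satake's.

\subsection{Admissible triplet and Taylor expansion}
\begin{definition}
An {\it admissible triplet} $(g,\zeta,q)$ consists of $g\in G$,
a primitive $h$-th root of unity $\zeta$ and a regular vector $q$
with $gq=\zeta q$.
Linear coordinates $z$ are {\it $(g,\zeta)$-graded} if
$z^\alpha\circ g^{-1}=\zeta^{d_\alpha-1}z^\alpha$ for all $\alpha$.
\end{definition}

An admissible triplet exists if and only if $h$ divides as many degrees as codegrees
\cite[Theorem 11.28]{LehrerTaylor}.
The eigenvalues of $g$ are then the $\zeta^{1-d_\alpha}$
\cite[Theorem 4.2]{Springer}, so graded coordinates exist.
From now on we fix an admissible triplet and graded coordinates $z$.
For a set of basic invariants $x$ we put
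$$
w=z-z(q)~,\qquad y=x-x(q)~.
$$
By (F1), both are local coordinate systems centered at $q$.

\begin{lemma}\label{lem:taylor}
If $d_\gamma<h$, then $z^\gamma(q)=x^\gamma(q)=0$. For every $\gamma$,
\begin{equation}\label{eq:taylor}
y^\gamma=L^\gamma(w)+P^\gamma(w)+O(d_\gamma+2h)~,
\end{equation}
where $L^\gamma$ has weight $d_\gamma$ and $P^\gamma$ has weight $d_\gamma+h$.
\end{lemma}
\begin{proof}
The linear map $\zeta g^{-1}$ fixes $q$, and composition with it multiplies
$z^\gamma$ and $x^\gamma$ by $\zeta^{d_\gamma}$.
This gives the first claim, and shows that $w^\gamma$ and $y^\gamma$ are
multiplied by $\zeta^{d_\gamma}$ too.
So a monomial $w^a$ occurring in $y^\gamma$ satisfies
$a\cdot d\equiv d_\gamma \bmod h$.
As $a\cdot d>0$ and $d_\gamma\leq h$, we get $a\cdot d=d_\gamma+kh$ with $k\geq0$.
\end{proof}

\begin{definition}
The set $x$ is {\it good} if
$\frac{\partial^a x^\gamma}{\partial z^a}(q)=0$
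whenever $a\cdot d=d_\gamma$ and $|a|\geq2$.
It is {\it compatible} with $z$ at $q$ if $J(q)=I$.
\end{definition}

Let $L_x=(L^1,\ldots,L^n)$ be the map in \eqref{eq:taylor}.
Its linear part is $J(q)$.
Hence $x$ is good if and only if $L_x$ is linear, and $x$ is good and compatible
if and only if $L_x=\mathrm{id}$.
Goodness does not depend on $z$, because two graded coordinate systems differ by
a linear map preserving the weights.

\subsection{Existence and uniqueness}
\begin{theorem}\label{thm:existence}
\begin{enumerate}
\item Exactly one set of basic invariants is good and compatible with $z$ at $q$.
\item All good sets span the same vector space.
\item If $d_1>d_2$, this space does not depend on the admissible triplet.
\end{enumerate}
\end{theorem}
\begin{proof}
(1)(2) Let $\mathcal{H}$ be the set of polynomial maps
$f:\mathbb{C}^n\to\mathbb{C}^n$ with invertible linear part
such that each $f^\gamma$ has weight $d_\gamma$.
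The nonlinear terms of $f^\gamma$ contain only variables of weight less than
$d_\gamma$. So $f$ can be inverted by induction on the weight,
and $\mathcal{H}$ is a group.
It acts simply transitively on the sets of basic invariants by $x\mapsto f\circ x$,
and $L_x\in\mathcal{H}$ by (F1).
The variables in the nonlinear terms of $f$ vanish at $x(q)$.
Hence $f(x)-f(x(q))=f(y)$, which gives $L_{f\circ x}=f\circ L_x$.
Therefore $\tilde x=L_x^{-1}\circ x$ is the only good and compatible set,
and $f\circ\tilde x$ is good if and only if $f$ is linear.
\\
(3) Let $(\tilde g,\zeta^j,\tilde q)$ be another admissible triplet.
The invariants $x^2,\ldots,x^n$ vanish at the nonzero vectors $q$ and $\tilde q$.
Since invariants separate orbits, $\tilde q=\lambda sq$ for some
$\lambda\in\mathbb{C}^*$ and $s\in G$.
The elements $s^{-1}\tilde gs$ and $g^j$ agree on $q$, whose stabilizer is
trivial by (F1), so they are equal.
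Hence $z\circ(\lambda s)^{-1}$ is $(\tilde g,\zeta^j)$-graded.
In these coordinates the Taylor coefficients of $x^\gamma$ at $\tilde q$ are
$\lambda^{d_\gamma}$ times its Taylor coefficients in $z$ at $q$.
\end{proof}

%%%%%%%%%%%%%
\section{Good basic invariants and the natural Saito structure}
\label{sec:duality}
%%%%%%%%%%%%%
Let $G$ now be a {\it duality group}. This means that $G$ is irreducible
and $d_\alpha+d_\alpha^*=h$ for all $\alpha$.
Irreducibility gives $d_n\geq2$. By Schur's lemma only one codegree is zero,
so $d_\alpha<h$ for $\alpha\geq2$. In particular admissible triplets exist.
We take for $x$ the good set which is compatible with $z$ at $q$.

By Lemma \ref{lem:taylor}, $w^\alpha=z^\alpha$ and $y^\alpha=x^\alpha$ for
$\alpha\geq2$. Hence $z^1(q)\neq0$, and {\it on $\mathbb{C}[x']$ the degree
coincides with the weight in $y$}. We put
$$
c=z^1(q)~,\qquad R=\frac1c\,\mathrm{diag}(1-d_1,\ldots,1-d_n)~.
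$$
The matrix $R$ is invertible.

\subsection{The natural Saito structure}
In the frame $\partial_1,\ldots,\partial_n$, the trivial connection of $V$
has the connection matrices
$$
\Omega_\alpha=J\,\partial_\alpha\tilde J=-(\partial_\alpha J)\,\tilde J~.
$$
Their entries are rational functions of $x$.
The connection matrices $\Gamma_\alpha=(\Gamma^\gamma_{\alpha\beta})$ and the
multiplication matrices $C_\alpha=(C^\gamma_{\alpha\beta})$ of the
natural Saito structure are
\begin{equation}\label{eq:def}
\Gamma_\alpha=\lim_{x^1\to\infty}\Omega_\alpha~,\qquad
C_\alpha=\Omega_1^{-1}(\Omega_\alpha-\Gamma_\alpha)~.
\end{equation}
See \cite{KMS2018} and \cite[\S 5]{KM}.
There $\Omega_\alpha$ is written as a fraction whose denominator is the
discriminant, monic of degree $n$ in $x^1$, and whose numerator has degree at most
$n$ in $x^1$. The limit then appears as the coefficient of $(x^1)^n$ in the numerator.
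We assume neither that the limit exists nor that $\Omega_1$ is invertible,
since both will come out of the proof.

\subsection{Expansion of $\tilde J$}
With $P^\gamma$ as in \eqref{eq:taylor}, we define
\begin{equation}\label{eq:G}
\mathcal{G}^\gamma=\frac{c}{d_\gamma-1}P^\gamma(x)
=\frac{z^1(q)}{d_\gamma-1}\sum_{a\cdot d=d_\gamma+h}
\frac{\partial^a x^\gamma}{\partial z^a}(q)\,\frac{x^a}{a!}~.
\end{equation}
Every $a$ in this sum satisfies $|a|\geq2$, because $a\cdot d>h$.
Let $H_\alpha$ be the matrix with $(\gamma,\beta)$-entry
$\partial_\alpha\partial_\beta\mathcal{G}^\gamma$.

\begin{lemma}\label{lem:expansion}
\begin{enumerate}
\item $x^1(q)=c/h$, $H_1=I$, and each $H_\alpha$ has entries in $\mathbb{C}[x']$.
\item As power series in $y$,
$$
\tilde J=I+O(h)~,\qquad \partial_\alpha\tilde J=RH_\alpha+O(2h-d_\alpha)~.
$$
In particular $\partial_1\tilde J=R+O(h)$.
\end{enumerate}
\end{lemma}
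\begin{proof}
(1) Since $L_x=\mathrm{id}$, we have
\begin{equation}\label{eq:forward}
y^\gamma=w^\gamma+P^\gamma(w)+O(d_\gamma+2h)~.
\end{equation}
Euler's identity for $x^\gamma$ reads
$$
\Big(c\,\frac{\partial}{\partial w^1}
+\sum_\alpha w^\alpha\frac{\partial}{\partial w^\alpha}\Big)y^\gamma
=d_\gamma\big(x^\gamma(q)+y^\gamma\big)~.
$$
For $\gamma=1$, the constant terms give $c=hx^1(q)$.
For any $\gamma$, the terms of weight $d_\gamma$ in $w$ give
$c\,\partial P^\gamma/\partial w^1+w^\gamma=d_\gamma w^\gamma$,
that is, $\partial_1\mathcal{G}^\gamma=x^\gamma$.
Hence $H_1=I$ and $\partial_1H_\alpha=\partial_\alpha H_1=0$.
\\
(2) By \eqref{eq:forward}, a series which is $O(k)$ in $y$ is $O(k)$ in $w$.
The converse holds too, because these two spaces of series have
the same finite codimension.
Eq.\,\eqref{eq:forward} also gives $P^\gamma(y)=P^\gamma(w)+O(d_\gamma+2h)$.
Therefore
$$
w^\gamma=y^\gamma-P^\gamma(y)+O(d_\gamma+2h)
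=y^\gamma+\frac{1-d_\gamma}{c}\,\mathcal{G}^\gamma(y)+O(d_\gamma+2h)~.
$$
Differentiate this once and twice, and note that $H_\alpha(y)=H_\alpha(x)$ by (1).
\end{proof}

\subsection{A differential equation for $\tilde J$}
\label{sec:equation}
Let $\mathcal{M}_k$ be the space of $n\times n$ matrices whose $(\gamma,\beta)$-entry
is a homogeneous element of $\mathbb{C}[x]$ of degree $k+d_\gamma-d_\beta$.
Since $d_\gamma-d_\beta<h$, a matrix in $\mathcal{M}_0$ does not involve $x^1$.
Let $\mathcal{V}$ be the space of $n\times n$ matrices whose $\beta$-th column is an
invariant vector field of degree $h+1-d_\beta$.
Note that $\mathcal{V}\mathcal{M}_0\subset\mathcal{V}$.

\begin{lemma}\label{lem:equation}
\begin{enumerate}
\item If $N\in\mathcal{V}$, then $J\,\partial_\alpha N\in\mathcal{M}_{h-d_\alpha}$.
\item There exist $T_\alpha\in\mathcal{M}_{h-d_\alpha}$ such that
\begin{equation}\label{eq:key}
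\partial_\alpha\tilde J=\partial_1\big(\tilde J\,T_\alpha\big)
\qquad(1\leq\alpha\leq n)~.
\end{equation}
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $\xi$ be a column of $N$. The polynomial $1$-form
$$
\sum_\mu\frac{\partial x^\gamma}{\partial z^\mu}\,d\xi^\mu
=\sum_\alpha(J\,\partial_\alpha\xi)^\gamma\,dx^\alpha
$$
takes the value $(dx^\gamma)_v\circ(d\xi)_v$ at $v\in V$.
It is $G$-invariant, as $x^\gamma$ is invariant and $\xi$ is equivariant.
Now apply (F2) and count degrees.
\\
(2) The duality of degrees and codegrees says that the matrix
$M=(\xi_1,\ldots,\xi_n)$ of (F3) lies in $\mathcal{V}$.
So $S=J\,\partial_1M$ lies in $\mathcal{M}_0$, and $\det S$ has degree $0$.
This constant is nonzero by (F1) and (F3), because Euler's identity at $q$ gives
$$
hx^1(q)\,(\partial_1\xi_\beta)(q)=(h+1-d_\beta)\,\xi_\beta(q)~.
$$
By Cramer's rule $S^{-1}\in\mathcal{M}_0$, and hence $N=MS^{-1}\in\mathcal{V}$.
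As $S$ does not involve $x^1$, we have $\partial_1N=\tilde J$.
Put $T_\alpha=J\,\partial_\alpha N$. Then \eqref{eq:key} is the identity
$\partial_\alpha\partial_1N=\partial_1\partial_\alpha N$.
\end{proof}

\subsection{Flatness and potential vector field}
\begin{theorem}[Konishi--Minabe]\label{thm:main}
For $1\leq\alpha,\beta,\gamma\leq n$, we have $\Gamma^\gamma_{\alpha\beta}=0$ and
$$
C^\gamma_{\alpha\beta}
=\frac{\partial^2\mathcal{G}^\gamma}{\partial x^\alpha\partial x^\beta}
=\frac{z^1(q)}{d_\gamma-1}
\sum_{\substack{a_1=0,\\ a\cdot d=h+d_\gamma-d_\alpha-d_\beta}}
\frac{\partial^a}{\partial z^a}
\Big(\frac{\partial^2x^\gamma}{\partial z^\alpha\partial z^\beta}\Big)(q)\,
\frac{x^a}{a!}~.
$$
\end{theorem}
\begin{proof}
The entries of $T_\alpha$ have degree less than $2h$.
So $T_\alpha=x^1A+B$, where $A$ and $B$ have entries in $\mathbb{C}[x']$.
As matrices of series in $y$, $A$ has weight $-d_\alpha$, while $B$ and $H_\alpha$
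have weight $h-d_\alpha$.
By Lemma \ref{lem:expansion}, eq.\,\eqref{eq:key} becomes
$$
RH_\alpha+O(2h-d_\alpha)
=\big(I+O(h)\big)A+\big(R+O(h)\big)\Big(\frac ch A+y^1A+B\Big)~.
$$
The terms of weight $-d_\alpha$ give $0=(I+\frac chR)A$.
The diagonal matrix $I+\frac chR$ has the nonzero entries $(h+1-d_\gamma)/h$,
so $A=0$. The terms of weight $h-d_\alpha$ now give $RH_\alpha=RB$.
Thus $T_\alpha=H_\alpha$, and multiplying \eqref{eq:key} by $J$ we obtain
\begin{equation}\label{eq:Omega}
\Omega_\alpha=\Omega_1H_\alpha~.
\end{equation}

The $\beta$-th column of $\tilde J$ is homogeneous of degree $1-d_\beta$, so
Euler's identity gives $\sum_\alpha d_\alpha x^\alpha\Omega_\alpha=cR$.
By \eqref{eq:Omega}, this means
\begin{equation}\label{eq:U}
\Omega_1U=cR~,\qquad
U=hx^1I+\sum_{\alpha\geq2}d_\alpha x^\alpha H_\alpha~.
\end{equation}
Hence $\Omega_1$ is invertible, and $\Omega_\alpha=cRU^{-1}H_\alpha$ tends to $0$
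as $x^1\to\infty$.
By \eqref{eq:def} and \eqref{eq:Omega}, $\Gamma_\alpha=0$ and $C_\alpha=H_\alpha$.
The last expression in the theorem is the termwise derivative of \eqref{eq:G}.
It has no terms with $a_1>0$ by Lemma \ref{lem:expansion} (1).
\end{proof}

By Theorem \ref{thm:existence} (2), any other good set is a linear
transform of $x$, and so it is flat as well.

\begin{remark}
The proof in \cite{KM} takes from \cite{KMS2018} that $\Gamma_\alpha$ and $C_\alpha$
have entries in $\mathbb{C}[x']$ and lie in $\mathcal{M}_{-d_\alpha}$ and
$\mathcal{M}_{h-d_\alpha}$.
A reader who grants this may skip \S \ref{sec:equation}.
Indeed, \eqref{eq:def} says that
$\partial_\alpha\tilde J=\tilde J\,\Gamma_\alpha+(\partial_1\tilde J)\,C_\alpha$.
By Lemma \ref{lem:expansion}, the terms of weight $-d_\alpha$ and $h-d_\alpha$
give $\Gamma_\alpha=0$ and then $C_\alpha=H_\alpha$.
\end{remark}

%%%%%%%%%%%%%
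\section{The case of Coxeter groups}
\label{sec:coxeter}
%%%%%%%%%%%%%
We keep the setting of \S \ref{sec:duality} and suppose that $G$ is an
irreducible finite Coxeter group.
Let $\langle-,-\rangle^*$ be a nondegenerate invariant symmetric bilinear form on
$V^*$, and put
$$
Q=\big(\langle z^\alpha,z^\beta\rangle^*\big)~,\qquad
\tilde\omega=\big(\langle dx^\alpha,dx^\beta\rangle^*\big)=JQ\,{}^t\!J~,\qquad
\tilde\eta=\partial_1\tilde\omega~.
$$
By invariance under $g$, the $(\alpha,\beta)$-entries of $Q$ and $Q^{-1}$ vanish
unless $d_\alpha+d_\beta\equiv2\bmod h$.
As the degrees lie between $2$ and $h$, this congruence means
$d_\alpha+d_\beta=h+2$.

\subsection{Metric}
\begin{lemma}\label{lem:metric}
We have $c\,\tilde\omega=UQ$, and hence $\tilde\eta=\frac hcQ$.
\end{lemma}
\begin{proof}
Put $X^\dagger=Q\,{}^t\!X\,Q^{-1}$. This involution reverses products.
By the shape of $Q$, it preserves the weights of matrices.
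The columns of $Q\,{}^t\!J$ are the gradients of the $x^\lambda$, which are
invariant vector fields of degree $d_\lambda-1$. Hence $J^\dagger\in\mathcal{V}$.
By Lemma \ref{lem:equation} (1), $J\,\partial_1J^\dagger$ lies in $\mathcal{M}_0$
and so has weight $0$ in $y$. The same is then true of
$$
-(J\,\partial_1J^\dagger)^\dagger=-(\partial_1J)J^\dagger=\Omega_1JJ^\dagger~.
$$
Lemma \ref{lem:expansion} gives $J=I+O(h)$ and $\Omega_1=R+O(h)$.
Therefore $\Omega_1JJ^\dagger=R$.
Comparison with \eqref{eq:U} shows that $U=cJJ^\dagger=c\,\tilde\omega Q^{-1}$.
\end{proof}

\subsection{Potential function}
Let $\eta=(\eta_{\alpha\beta})=\tilde\eta^{-1}=\frac chQ^{-1}$, and put
$$
\hat x_\gamma=\sum_\lambda\eta_{\gamma\lambda}x^\lambda~,\qquad
\hat{\mathcal{G}}_\gamma=\sum_\lambda\eta_{\gamma\lambda}\mathcal{G}^\lambda~,\qquad
l(b)=\#\{\lambda\mid b_\lambda\geq1\}~.
$$
The next result is \cite[Theorem 8.5]{KM}. There the compatibility of $\eta$ with the
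multiplication is quoted from \cite{KM2020}, while here it is a consequence.

\begin{theorem}\label{thm:potential}
The polynomial
$$
\mathcal{F}=\sum_{b\cdot d=2h+2}\ \sum_{\lambda;\,b_\lambda\geq1}
\frac{z^1(q)}{h+1-d_\lambda}\,
\frac{\partial^{b-\bm{e}_\lambda}\hat x_\lambda}{\partial z^{b-\bm{e}_\lambda}}(q)\,
\frac{x^b}{b!\,l(b)}
$$
satisfies $\partial_\gamma\mathcal{F}=\hat{\mathcal{G}}_\gamma$ and
$\partial_\alpha\partial_\beta\partial_\gamma\mathcal{F}
=\sum_\lambda C^\lambda_{\alpha\beta}\,\eta_{\lambda\gamma}$.
\end{theorem}
\begin{proof}
The polynomial $\hat{\mathcal{G}}_\gamma$ has degree $2h+2-d_\gamma$.
Since $U=\sum_\alpha d_\alpha x^\alpha H_\alpha$, Euler's identity gives
$$
(\eta U)_{\gamma\beta}
=(2h+2-d_\gamma-d_\beta)\,\partial_\beta\hat{\mathcal{G}}_\gamma~.
$$
By Lemma \ref{lem:metric}, $\eta U=h\,\eta\,\tilde\omega\,\eta$ is symmetric.
So $\partial_\beta\hat{\mathcal{G}}_\gamma=\partial_\gamma\hat{\mathcal{G}}_\beta$,
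and there is a homogeneous $F\in\mathbb{C}[x]$ of degree $2h+2$ with
$\partial_\gamma F=\hat{\mathcal{G}}_\gamma$ for all $\gamma$.
If $b\cdot d=2h+2$ and $b_\lambda\geq1$, the coefficient of $x^b/b!$ in $F$ equals
that of $x^{b-\bm{e}_\lambda}/(b-\bm{e}_\lambda)!$ in $\hat{\mathcal{G}}_\lambda$.
By \eqref{eq:G} it is
$$
\frac{z^1(q)}{h+1-d_\lambda}\,
\frac{\partial^{b-\bm{e}_\lambda}\hat x_\lambda}{\partial z^{b-\bm{e}_\lambda}}(q)~.
$$
Averaging over the $l(b)$ choices of $\lambda$, we find $F=\mathcal{F}$.
The second identity follows from Theorem \ref{thm:main}.
\end{proof}

\begin{remark}
We now have two expressions,
$$
C^\gamma_{\alpha\beta}=\partial_\alpha\partial_\beta\mathcal{G}^\gamma
\quad\text{and}\quad
C^\gamma_{\alpha\beta}=\sum_\lambda\tilde\eta^{\gamma\lambda}\,
\partial_\alpha\partial_\lambda\hat{\mathcal{G}}_\beta~.
$$
Their mean, taken in the proportion $(d_\gamma-1):(h+1-d_\beta)$,
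is Satake's formula in the form given in \cite[Proposition 8.6]{KM}.
\end{remark}

%%%%%%%%%%%%%
\section{$G(m,m,2)$ for $m\geq3$}
\label{sec:example}
%%%%%%%%%%%%%
We compute both sides of the equality $T_\alpha=H_\alpha$ for the dihedral groups,
writing coordinates with lower indices. The degrees are $m$ and $2$. Take
$$
g=\mathrm{diag}(\zeta,\zeta^{-1})~,\quad q={}^t(1,0)~,\quad
x_1=\frac{z_1^m+z_2^m}{m}~,\quad x_2=z_1z_2~.
$$
Substituting $z_1=1+w_1$ and $z_2=w_2$, we get
$$
y_1=w_1+\Big(\frac{m-1}{2}w_1^2+\frac{w_2^m}{m}\Big)+O(3m)~,\qquad
y_2=w_2+w_1w_2~.
$$
So $x$ is good and compatible, and as in \cite[\S 10.1]{KM},
$$
\mathcal{G}^1=\frac{x_1^2}{2}+\frac{x_2^m}{m(m-1)}~,\qquad
\mathcal{G}^2=x_1x_2~.
$$
The matrices in the proof of Lemma \ref{lem:equation} are
$$
\tilde J=\frac{1}{z_1^m-z_2^m}
\begin{bmatrix}z_1&-z_2^{m-1}\\-z_2&z_1^{m-1}\end{bmatrix}~,\qquad
N=\begin{bmatrix}z_1&z_2^{m-1}/(m-1)\\z_2&z_1^{m-1}/(m-1)\end{bmatrix}~.
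$$
Direct differentiation gives $\partial_1N=\tilde J$ and
$$
T_2=J\,\partial_2N=\begin{bmatrix}0&x_2^{m-2}\\1&0\end{bmatrix}=H_2~.
$$

\begin{thebibliography}{99}

\bibitem{ARSY}
Abe, Takuro; R\"ohrle, Gerhard; Stump, Christian; Yoshinaga, Masahiko,
{\it A Hodge filtration of logarithmic vector fields for well-generated complex
reflection groups},
J. Comb. Algebra {\bf 8} (2024), 251--278.

\bibitem{ArsieLorenzoni}
Arsie, Alessandro; Lorenzoni, Paolo,
{\it Complex reflection groups, logarithmic connections and bi-flat $F$-manifolds},
Lett. Math. Phys. {\bf 107} (2017), 1919--1961.

\bibitem{Dubrovin1996}
Dubrovin, Boris,
{\it Geometry of 2D topological field theories},
Lecture Notes in Math. 1620, Springer, 1996, 120--348.

\bibitem{Dubrovin2004}
Dubrovin, Boris,
{\it On almost duality for Frobenius manifolds},
Amer. Math. Soc. Transl. Ser. 2, {\bf 212} (2004), 75--132.

\bibitem{HMRS}
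Hoge, Torsten; Mano, Toshiyuki; R\"ohrle, Gerhard; Stump, Christian,
{\it Freeness of multi-reflection arrangements via primitive vector fields},
arXiv:1703.08980.

\bibitem{KatoManoSekiguchi}
Kato, Mitsuo; Mano, Toshiyuki; Sekiguchi, Jiro,
{\it Flat structure on the space of isomonodromic deformations},
SIGMA {\bf 16} (2020), Paper No. 110.

\bibitem{KM2020}
Konishi, Yukiko; Minabe, Satoshi,
{\it Almost duality for Saito structure and complex reflection groups II:
the case of Coxeter and Shephard groups},
Pure Appl. Math. Q. {\bf 16} (2020), 721--754.

\bibitem{KM}
Konishi, Yukiko; Minabe, Satoshi,
{\it Satake's good basic invariants for finite complex reflection groups},
arXiv:2307.07897.

\bibitem{KM2025}
Konishi, Yukiko; Minabe, Satoshi,
{\it A reduction theorem for good basic invariants of finite complex reflection groups},
J. Algebra {\bf 677} (2025), 327--359.

\bibitem{KMS2018}
Konishi, Yukiko; Minabe, Satoshi; Shiraishi, Yuuki,
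{\it Almost duality for Saito structure and complex reflection groups},
J. Integrable Syst. {\bf 3} (2018), xyy003.

\bibitem{LehrerTaylor}
Lehrer, Gustav I.; Taylor, Donald E.,
{\it Unitary reflection groups},
Cambridge University Press, 2009.

\bibitem{OrlikSolomon}
Orlik, Peter; Solomon, Louis,
{\it Unitary reflection groups and cohomology},
Invent. Math. {\bf 59} (1980), 77--94.

\bibitem{OrlikTerao}
Orlik, Peter; Terao, Hiroaki,
{\it Arrangements of hyperplanes},
Grundlehren Math. Wiss. 300, Springer, 1992.

\bibitem{Saito}
Saito, Kyoji,
{\it On a linear structure of the quotient variety by a finite reflexion group},
Publ. Res. Inst. Math. Sci. {\bf 29} (1993), 535--579.

\bibitem{SYS}
Saito, Kyoji; Yano, Tamaki; Sekiguchi, Jiro,
{\it On a certain generator system of the ring of invariants of a finite
reflection group},
Comm. Algebra {\bf 8} (1980), 373--408.

\bibitem{Satake}
Satake, Ikuo,
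{\it Good basic invariants and Frobenius structures},
arXiv:2004.01871.

\bibitem{Solomon}
Solomon, Louis,
{\it Invariants of finite reflection groups},
Nagoya Math. J. {\bf 22} (1963), 57--64.

\bibitem{Springer}
Springer, T. A.,
{\it Regular elements of finite reflection groups},
Invent. Math. {\bf 25} (1974), 159--198.

\bibitem{Yoshinaga}
Yoshinaga, Masahiko,
{\it The primitive derivation and freeness of multi-Coxeter arrangements},
arXiv:math/0206216.

\end{thebibliography}
\end{document}
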